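\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\VVV}{\mathcal{V}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xdb}{X^d_\beta}
\newcommand{\Xdbp}{X^d_{\beta^+}}

\begin{document}

\title{Absence of phase transitions for power-free languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

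\begin{abstract}
We prove that on a power-free shift space, every H\"older continuous potential has a unique equilibrium state, and that this measure is fully supported and Bernoulli. For each exponent $\beta>1$, the result holds for all but at most ten of the alphabet sizes for which the shift is nonempty. For $\beta>12$ it holds for all of them.

In particular, we obtain a unique measure of maximal entropy for exponents below $2$, where no infinite collection of words has the specification property. In the same range of parameters, we deduce that the number of power-free words is purely exponential up to a bounded factor, that the Restivo--Salemi property holds, and that ergodic measures are entropy-dense.
\end{abstract}

\maketitle

\section{Main results}

\subsection{Introduction}

Let $d\geq 2$ be an integer and $\beta>1$ a real number. We write $\Xdb$ for the space of bi-infinite sequences on $d$ letters that contain no power of exponent $\geq\beta$, and $\Xdbp$ for the space of those with no power of exponent $>\beta$. Climenhaga \cite{Cli25} proved that these shifts have a unique measure of maximal entropy (MME) when $\beta>12$. He asked how far the exponent can be lowered, and how much of the thermodynamic formalism of hyperbolic systems survives in these spaces, which have no periodic points. Put
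\[
\beta_d := \begin{cases} 12 & \text{if } 2\leq d\leq 11,\\[1ex] \dfrac{d-10}{d-11} & \text{if } d\geq 12.\end{cases}
\]
For comparison, when $d\geq 5$ the space $\Xdb$ is nonempty exactly when $\beta>\frac{d}{d-1}$.

\begin{theorem}\label{thm:main}
Let $d\geq 2$ and $\beta>\beta_d$, and let $X$ be $\Xdb$ or $\Xdbp$. Then every H\"older continuous $\ph\colon X\to\RR$ has a unique equilibrium state. This measure has full support and positive entropy, and it is isomorphic to a Bernoulli shift.
\end{theorem}

No smallness or pressure gap assumption is made on $\ph$. The case $\ph=0$ gives a unique MME. The proof has the following further consequences.

\begin{theorem}\label{thm:cons}
Let $X$ be as in Theorem \ref{thm:main}, with topological entropy $h$.
\begin{enumerate}[leftmargin=*,label=\upshape(\alph*)]
\item There is a constant $Q$ such that for every $N$, the number of power-free words of length $N$, extendable or not, lies between $e^{Nh}$ and $Qe^{Nh}$.
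\item $X$ is topologically mixing. In particular, it has the Restivo--Salemi property.
\item For every invariant measure $\nu$ on $X$ there are Bernoulli measures $\mu_k$ on $X$ such that $\mu_k\to\nu$ in the weak* topology and $h_{\mu_k}\to h_\nu$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:cont}
Fix $d\geq2$ and a H\"older function $\ph$ on $\{1,\dots,d\}^\ZZ$. For $\beta>\beta_d$, let $\mu_\beta$ and $\mu_{\beta^+}$ be its equilibrium states on $\Xdb$ and $\Xdbp$. Then $\mu_{\beta'}\to\mu_\beta$ as $\beta'\uparrow\beta$, and $\mu_{\beta'}\to\mu_{\beta^+}$ as $\beta'\downarrow\beta$, both in the weak* topology and in entropy. In particular, $\beta\mapsto\mu_\beta$ is continuous at every irrational $\beta>\beta_d$.
\end{theorem}

\begin{remark}\label{rmk:scope}
These results answer the questions in \cite[\S2.3]{Cli25} on full support, the Bernoulli property, H\"older potentials, entropy-density, and dependence on $\beta$, throughout the range of parameters treated there.

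They also answer the question of whether every power-free shift of positive entropy has a unique MME \cite[\S2.2.3]{Cli25}, apart from at most ten alphabet sizes for each exponent. We do not settle that question completely. Our method does not reach the repetition threshold itself, nor binary cube-free or ternary square-free words.
\end{remark}

\begin{remark}\label{rmk:nospec}
Exponents below $2$ present a difficulty of their own. If $\beta<2$ and $|w|$ is bounded, then $uwu$ is forbidden for every sufficiently long word $u$. So there is no infinite collection of words in which every two members can be joined across a bounded gap. Such a collection is part of the hypotheses in \cite{Bow75,CT12,Pav22,Cli25}. We replace it by a condition on \emph{pairs} of words, which says that they have no long subword in common near the place where they meet.
\end{remark}

\subsection{Main definitions}

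Let $A=\{1,\dots,d\}$, and let $\sigma$ be the left shift on $A^\ZZ$. It will be convenient to describe powers through the subwords that they repeat.

\begin{definition}
A \emph{repeat} of \emph{length} $m\geq1$ and \emph{period} $p\geq1$ in a word $x$ is a pair of intervals of indices $[i,i+m)$ and $[i+p,i+p+m)$ on which $x$ reads the same word. These intervals, which may overlap, are its first and second \emph{occurrences}, and $[i,i+p+m)$ is its \emph{span}. A repeat is \emph{maximal} if it cannot be lengthened at either end with the same period.
\end{definition}

The span of a repeat is a power of exponent $1+m/p$. Write $\gamma:=1/(\beta-1)$. For $\Xdb$, let $g(m)$ be the largest integer $\leq\gamma m$, and for $\Xdbp$, let it be the largest integer $<\gamma m$. A repeat is \emph{forbidden} if $p\leq g(m)$. A finite word is \emph{legal} if it has no forbidden repeat. We write $\VVV$ for the set of legal words and $\VVV_N$ for those of length $N$.

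The shift $X$ consists of the sequences all of whose subwords are legal. Its language $\LLL\subset\VVV$ is the set of words that occur in points of $X$, including the empty word. Both $\VVV$ and $\LLL$ are closed under reversal, and under \emph{renaming}, by which we mean applying a permutation of $A$ to each letter. A \emph{cut} of a word $x$ is a factorization $x=uv$.

Put $n:=g(1)+1$. Any $n$ consecutive letters of a legal word are distinct. Since $X$ has no periodic point, it is empty unless $d\geq n+1$. For $d\geq12$, the hypothesis $\beta>\beta_d$ says that $\gamma<d-11$, and it gives
\begin{equation}\label{eqn:room}
d\geq n+11.
\end{equation}

\subsection{Overview of paper}

In \S\ref{sec:pressure} we state two results that together give Theorem \ref{thm:main}:
\begin{itemize}
\item Theorem \ref{thm:get} says that power-free languages have an insertion property and a gluing property;
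\item Theorem \ref{thm:general} says that any language with these two properties has a unique equilibrium state for each H\"older potential.
\end{itemize}
The first is proved in \S\ref{sec:words} and the second in \S\ref{sec:general}. Theorems \ref{thm:cons} and \ref{thm:cont} are deduced in \S\ref{sec:cons}. Earlier work is reviewed in \S\ref{sec:lit}, and open problems are in \S\ref{sec:open}.

\section{Background, definitions, and related questions}

\subsection{Pressure and equilibrium states}\label{sec:pressure}

Our reference for this material is \cite{Wal82}. The \emph{pressure} of a continuous function $\ph$ on a shift space $X$ is
\[
P(\ph)=\sup_\mu\Big(h_\mu+\int\ph\,d\mu\Big),
\]
where $\mu$ ranges over invariant Borel probability measures and $h_\mu$ is the entropy of $\mu$. A measure attaining the supremum is an \emph{equilibrium state}. At least one exists, since entropy is upper semi-continuous. We say that $\mu$ is \emph{Bernoulli} if $(X,\sigma,\mu)$ is measure-theoretically isomorphic to a Bernoulli shift.

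\begin{definition}
Let $\theta>0$ and $R\in\NN$. A pair of words $(u,v)$ is \emph{$(\theta,R)$-compatible} if the following holds. Whenever $u'$ is a suffix of $u$ and $v'$ is a prefix of $v$, either possibly empty, and $|u'v'|\geq R$, every repeat in $u'v'$ has length less than $\theta|u'v'|$.
\end{definition}

\begin{theorem}\label{thm:get}
Let $d\geq2$ and $\beta>\beta_d$. The set $\VVV$ of legal words for $\Xdb$ or $\Xdbp$ is infinite and has the following properties.
\begin{enumerate}[leftmargin=*,label=\upshape(\Roman*),itemsep=1ex]
\item\label{ins} (Insertion): There are $c>0$ and $T\in\NN$ such that every sufficiently long $x\in\VVV$ has at least $c|x|$ cuts $x=uv$ for which $uwv\in\VVV$ for some $w\in A^T$ that is not a prefix of $v$.
\item\label{glue} (Gluing of compatible pairs): There is $\theta>0$ such that for all $R\in\NN$ and $z\in\LLL$ there is $T\in\NN$ with the following property. If $u,v\in\VVV$ have length at least $T$ and $(u,v)$ is $(\theta,R)$-compatible, then the last $T$ letters of $u$ and the first $T$ letters of $v$ can be replaced by a word of length $2T$ containing $z$, in such a way that $uv$ becomes a word in $\VVV$.
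\end{enumerate}
In \ref{glue}, $\theta$ depends only on $d$, and $T$ depends only on $d$, $R$ and $|z|$.
\end{theorem}

\begin{theorem}\label{thm:general}
Let $\VVV$ be any infinite set of words over a finite alphabet that is closed under taking subwords. Let $X$ be the shift of sequences whose subwords lie in $\VVV$, and let $\LLL$ be its language. If \ref{ins} and \ref{glue} hold, then every H\"older function on $X$ has a unique equilibrium state, which is fully supported, has positive entropy, and is Bernoulli. Moreover, $e^{-Nh}\#\VVV_N$ is bounded above and is at least $1$, where $h$ is the topological entropy of $X$.
\end{theorem}

\begin{remark}[Relation to other uniqueness arguments]
Property \ref{ins} is used only to show that every invariant measure satisfies $\int\ph\,d\mu\leq P(\ph)-\kappa$ for some fixed $\kappa>0$. The reason is that changes made with density $\eps$ cost $O(\eps)$ in energy and gain about $\eps\log(1/\eps)$ in entropy. Climenhaga and Cyr \cite{CC19} used this idea for languages that can be approximated by a collection with specification.

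The passage from uniform bounds on partition sums to lower bounds on sets of large measure goes back to Bowen \cite{Bow75}; see also \cite{CT12,Cli25}. We then obtain uniqueness by switching between two kinds of behavior at many different positions, as Pavlov does in \cite{Pav19,Pav22}. Our proof of the Bernoulli property uses the classical link between finite mutual information and the weak Bernoulli condition \cite{Bra80}.
\end{remark}

\subsection{Earlier work on power-free languages}\label{sec:lit}

\subsubsection{The repetition threshold and growth}

The value $\frac d{d-1}$ of the repetition threshold for $d\geq5$ was conjectured by Dejean \cite{Dej72}. Carpi proved it for all large $d$ \cite{Car07}, and the last cases were settled in \cite{CR11,Rao11}. Thus for $d\geq15$, the number $\beta_d$ is the repetition threshold for $d-10$ letters. Growth rates and their dependence on $\beta$ are surveyed in \cite{Shu12}; see \cite{Ros20} for $\beta<2$ over large alphabets.

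Bui and Rosenfeld \cite{BR25} proved the bound in Theorem \ref{thm:cons}(a), with explicit constants, under a numerical condition on $(d,\beta)$. Their condition covers some pairs that ours does not, such as square-free words on five letters. As $\beta\to1$, however, it requires $d$ to grow at least quadratically in $\gamma$, whereas $d>\gamma+11$ suffices here.

\subsubsection{Measures of maximal entropy}

Besides Climenhaga's theorem for $\beta>12$, Pavlov's work on shifts with few forbidden words \cite{Pav22} gives a unique MME with the K property when $\beta>3$ and $d$ is large in terms of $\beta$; the deduction appears in \cite{Cli25}. Neither result treats exponents below $2$ or nonconstant potentials.

\subsubsection{Transitivity}

Following problems of Restivo and Salemi \cite{RS85}, Shur conjectured that every power-free shift is topologically transitive \cite{Shu09}. This is the \emph{Restivo--Salemi property} of \cite{SS19}. Rukavicka proved it for $\beta\geq5$ and $d\geq3$ \cite{Ruk23}. A variant, in which the joined word need not be extendable, is proved for cube-free words in \cite{PS18}, and for most pairs with $\beta\geq2$ and $d\geq3$ in \cite{Ruk20}.

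Several ideas in \S\ref{sec:words} have antecedents in this literature. The weight function in \S\ref{sec:guess} is a variant of Miller's \cite{Mil12}. Passing to a continuation that omits a letter is central to \cite{Ruk20}. The sparseness of long repeats goes back to Shelton \cite{She81}; compare the bounds on gapped repeats in \cite{KPPK17}.

\subsection{Related questions}\label{sec:open}

The number of spare letters in \eqref{eqn:room} can probably be reduced. A new idea seems to be needed at the threshold, where each position offers at most two choices of letter.

\begin{question}
Do \ref{ins} and \ref{glue} hold for every power-free language of positive entropy?
\end{question}

Uniqueness implies that $t\mapsto P(t\ph)$ is continuously differentiable for every H\"older $\ph$. This is the sense in which we rule out phase transitions.

\begin{question}
For the shifts in Theorem \ref{thm:main}, is $t\mapsto P(t\ph)$ real analytic?
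\end{question}

\section{Specification-type properties for power-free shifts}\label{sec:words}

Here we prove Theorem \ref{thm:get}. Two cases are treated side by side.
\begin{itemize}
\item \emph{Case A:} $d\geq12$, so that \eqref{eqn:room} holds.
\item \emph{Case B:} $d\leq11$, so that $\beta>12$.
\end{itemize}
In both, $\gamma\leq d$. In \S\ref{sec:guess} we define \emph{safe} words, and in \S\ref{sec:safe} we show that more than half of the prefixes of any legal word are safe. A safe word can be continued with a good deal of freedom (\S\ref{sec:prolong}), and this lets us join two safe words (\S\ref{sec:join}). Properties \ref{ins} and \ref{glue} follow in \S\ref{sec:verify}.

\subsection{Guessing the next letter}\label{sec:guess}

Suppose that a word is written from left to right. A \emph{guesser} is a rule that names at most one candidate for the next letter, given the letters written so far. Its \emph{streak} increases by $1$ when it names the letter that is then written, and is reset to $0$ otherwise. Each guesser has a \emph{limit} $\ell\geq1$, and our aim is to keep every streak below its limit.

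Fix $\lambda>1$. For a countable family of guessers with streaks $s_i$ and limits $\ell_i$, put
\[
W:=\sum_i\frac{\lambda^{s_i}-1}{\lambda^{\ell_i}-1},
\qquad
S:=\sum_i\frac{\lambda-1}{\lambda^{\ell_i}-1}.
\]
If $W<1$, then no streak has reached its limit.

\begin{lemma}\label{lem:step}
Among any $q$ choices for the next letter, there is one after which the new value of $W$ is at most $(\lambda W+S)/q$.
\end{lemma}
\begin{proof}
The $i$th term becomes $0$ for all choices but at most one. For that choice it becomes
\[
\frac{\lambda^{s_i+1}-1}{\lambda^{\ell_i}-1}
=\lambda\,\frac{\lambda^{s_i}-1}{\lambda^{\ell_i}-1}+\frac{\lambda-1}{\lambda^{\ell_i}-1}.
\]
So the $q$ new values of $W$ add up to at most $\lambda W+S$.
\end{proof}

For a word $u=u_1\cdots u_t$, let $a_p=a_p(u)$ be the length of the longest repeat of period $p$ whose second occurrence ends at $t$, or $0$ if there is none. We now define the \emph{standard guessers} and two constants $\lambda$ and $K$.

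\emph{Case A.} Take $\lambda=2$ and $K=5.1$. We only write words in which any $n$ consecutive letters are distinct. For $j\geq1$, the interval $I_j:=(g(j),g(j+1)]$ contains at most $n$ integers. Hence there is at most one $p\in I_j$ with $u_{t-p}=u_t$. If there is one, then the $j$th guesser names $u_{t+1-p}$. Its limit is $j$.

By uniqueness of $p$, the streak of this guesser is $a_p-1$ if $p$ exists, and $0$ otherwise. A repeat with period in $I_j$ is forbidden exactly when its length exceeds $j$. So the word stays legal as long as no streak reaches its limit. Note that one guesser is responsible for as many as $n$ periods. As a result $S$ does not depend on $\beta$:
\[
S=\sum_{j\geq1}\frac1{2^j-1}<1.61.
\]

\emph{Case B.} Take $\lambda=1.9$ and $K=1$. For $p\geq1$, the $p$th guesser names $u_{t+1-p}$, so its streak is $a_p$. Its limit $\ell_p$ is the least $m$ with $p\leq g(m)$. Again the word stays legal as long as no streak reaches its limit. Since $\beta>12$, we have $\ell_p\geq11p+1$, and $\ell_p-\ell_{p'}\geq11(p-p')$ for $p>p'$.

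\begin{definition}
The \emph{risk} of $u\in\VVV$ is $r(u):=W(u)/K$, where $W$ is computed with the standard guessers. We call $u$ \emph{right-safe} if $r(u)\leq1$, and \emph{left-safe} if its reversal is right-safe.
\end{definition}

In both cases, each nonzero term of $W(u)$ comes from a period $p$ with $a_p>0$. If $\ell$ is the limit of its guesser, then $p\leq2d\ell$, and the term is at most $\lambda^{a_p-\ell}$. Distinct standard guessers have distinct limits. Therefore
\begin{equation}\label{eqn:tail}
\text{the terms with } p\geq L \text{ and } a_p\leq\frac p{4d} \text{ add up to at most } \sum_{\ell\geq L/2d}\lambda^{-\ell/2},
\end{equation}
and this tends to $0$ as $L\to\infty$.

\subsection{Safe words are common}\label{sec:safe}

\begin{lemma}\label{lem:mean}
For every $x\in\VVV_N$, the risks of the prefixes of $x$ add up to at most $0.49N$.
\end{lemma}
\begin{proof}
\emph{Case A.} Consider a maximal repeat of $x$ with period in $I_j$. Its length $a$ is at most $j$. Its total contribution to $W$, summed over all prefixes, is
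\[
\sum_{s=0}^{a-1}\frac{2^s-1}{2^j-1}=\frac{2^a-1-a}{2^j-1}.
\]
The ratio $(2^a-1-a)/\binom{a+1}2$ increases with $a$. Comparing with $a=j$, we see that the contribution is at most $\binom{a+1}2\psi(j)$, where $\psi(j):=\min(\frac19,\frac2{j^2})$. Indeed,
\[
\frac2{j(j+1)}\Big(1-\frac j{2^j-1}\Big)
\]
is always less than $2/j^2$, and for $j=1,2,3,4$ it equals $0,\frac19,\frac2{21},\frac{11}{150}$.

The second occurrence of the repeat has $\binom{a+1}2$ subintervals, and we charge $\psi(j)$ to each of them. An interval of length $b$ is then charged once for every earlier occurrence of the word that it carries. Consecutive occurrences of this word are at least $g(b)+1$ apart. So the $q$th one, counting backwards, is at distance at least $q(g(b)+1)>g(qb)$, and it leads to a charge of at most $\psi(qb)$.

There are at most $N$ intervals of each length, so the total charge is at most $N$ times
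\[
\sum_{b,q\geq1}\psi(qb)
=\frac89+2\Big(\frac{\pi^2}6\Big)^2-2\Big(1+\frac24+\frac29+\frac3{16}\Big)<2.49<0.49K.
\]

\emph{Case B.} We bound the $p$th term by $\lambda^{a_p-\ell_p}$. For any one prefix, the terms with $a_p\leq4p$ add up to at most $\sum_p\lambda^{-7p-1}<0.01$.

Call a repeat \emph{primitive} if its period is the least period of its span. We use the Fine--Wilf theorem \cite[Theorem 1.5.6]{AS03}: a word with periods $p$ and $p'$ and length at least $p+p'$ has period $\gcd(p,p')$. Suppose that $a_p>4p$, and let $p_0$ be the least period of the corresponding span. Then $a_{p_0}\geq a_p$, and the repeat defining $a_{p_0}$ is primitive. Since $\ell_p-\ell_{p_0}\geq11(p-p_0)$, we may restrict attention to primitive repeats at the price of a factor $\sum_{i\geq0}\lambda^{-11i}<1.01$.

A primitive maximal repeat of period $p$ and length $a\in(4p,\ell_p)$ contributes, over all prefixes, at most
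\[
\frac{\lambda^{a+1-\ell_p}}{\lambda-1}\leq\frac{a-2p}{8.1\,p}.
\]
Here we used that $\lambda^a/(a-2p)$ increases with $a$ in this range, and that $\ell_p-1-2p\geq9p$. By Fine--Wilf, the spans of two such repeats, with periods $p,p'\in[2^i,2^{i+1})$, share fewer than $p+p'<3\min(p,p')$ indices. They therefore become disjoint when each loses its first three periods, after which $a-2p$ indices remain. So periods in $[2^i,2^{i+1})$ contribute at most $N/(8.1\cdot2^i)$. The total is at most $(0.01+1.01\cdot\frac2{8.1})N<0.49N$.
\end{proof}

\subsection{Prolonging a safe word}\label{sec:prolong}

From now on, $M$ is a large integer and $k:=\lceil(\log M)^2\rceil$. In Case A, put
\[
\chi:=\Big\lfloor\frac{n-1}3\Big\rfloor+4,
\]
so that $3\chi\leq d$ by \eqref{eqn:room}. A word is \emph{tricolored} if there are disjoint sets $A_0,A_1,A_2\subset A$, each of size $\chi$, such that its $i$th letter lies in $A_{i\bmod3}$ for every $i$. These sets are its \emph{colors}.

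\begin{lemma}\label{lem:prolong}
Let $M$ be large in terms of $d$. Let $u$ be right-safe, let $t\geq M$, and let $\FFF$ be a set of at most $M^4$ words of length $k$. Then there is $y\in A^t$ such that:
\begin{enumerate}[leftmargin=*,label=\upshape(\roman*)]
\item $uy$ is legal;
\item\label{new} no length-$k$ subword of $y$ is a renaming of a word in $\FFF$, or of a subword of $uy$ that starts between $1$ and $M^4$ places earlier;
\item in Case A, the first half of $y$ omits the letter $d$, except perhaps in its first position, and the second half is tricolored; in Case B, $y$ contains no $6$-power.
\end{enumerate}
\end{lemma}
\begin{proof}
To the standard guessers we add new ones, whose streaks are $0$ at the end of $u$. For each renaming $f$ of a word in $\FFF$, add $k$ guessers that recite $fff\cdots$, one in each phase. For each permutation $\pi$ of $A$ and each $p\leq M^4$, add a guesser that names the image under $\pi$ of the letter $p$ places back. All of these have limit $k$, and \ref{new} holds if none of them reaches it. They number at most $d!\,(k+1)M^4$, so for large $M$ they increase $S$ by less than $0.01$.

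In Case B, add also for each $p$ a guesser with limit $5p$ that names the letter $p$ places back. Then
\[
S\leq0.9\sum_{p\geq1}\Big(\frac1{1.9^{5p}-1}+\frac1{1.9^{11p+1}-1}\Big)+0.01<0.06.
\]
We start with $W\leq1$, and $(1.9+0.06)/2<1$. By Lemma \ref{lem:step} with $q=2$, we can keep $W<1$ after every step.

In Case A we have $S<1.7$. There are at least $d-(n-1)\geq12$ choices for the first letter that differ from the preceding $n-1$ letters. One of them gives $W\leq(2\cdot5.1+1.7)/12<1$. Since $(2+1.7)/4<1$, we can maintain $W<1$ from then on, provided that we always have four choices. In the first half of $y$, omitting $d$ leaves at least eleven.

When the second half begins, the preceding $n-1$ letters are distinct. Color each of them by its position modulo $3$, and fill each color up to size $\chi$ with other letters. At every later position, exactly $\lfloor(n-1)/3\rfloor$ of the preceding $n-1$ letters have the color that is due. This leaves four choices.
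\end{proof}

We call such a word $y$ a \emph{right prolongation} of $u$. Reversal gives \emph{left prolongations} of left-safe words. The empty word is right-safe, so $\VVV$ is infinite and $X$ is nonempty.

\subsection{Joining two safe words}\label{sec:join}

By Remark \ref{rmk:nospec}, we cannot expect to join arbitrary safe words legally. The next result joins them in such a way that only two kinds of forbidden repeat can remain.

\begin{proposition}\label{prop:join}
Let $z\in\LLL$, let $M$ be large in terms of $d$ and $|z|$, and let $t\in[M^2/3,2M^2]$ be an integer. Given a right-safe $u$ and a left-safe $v$, there is $w\in A^t$ containing $z$ such that $uwv$ has the following properties.
\begin{enumerate}[leftmargin=*,label=\upshape(\alph*)]
\item\label{once} No length-$M$ subword of $w$ has another occurrence within distance $M^3$.
\item\label{kinds} Every forbidden repeat is of one of two kinds:
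\begin{itemize}
\item \emph{covering}: one of its occurrences contains at least $M$ letters of $w$, and its period exceeds $M^3$;
\item \emph{bridging}: its first occurrence begins in $u$, its second ends in $v$, and each contains fewer than $M$ letters of $w$.
\end{itemize}
\end{enumerate}
\end{proposition}
\begin{proof}
We construct three legal words $uy^{(1)}$, $y^{(2)}z'y^{(3)}$ and $y^{(4)}v$, where $z'$ contains $z$ and the $y^{(i)}$ are prolongations. These are built in the order $y^{(3)},y^{(2)},y^{(1)},y^{(4)}$. The first three have length $\lceil M^2/20\rceil$, and the last is as long as is needed to make $|y^{(1)}y^{(2)}z'y^{(3)}y^{(4)}|=t$. Each time, $\FFF$ consists of the length-$k$ subwords of the last $2M^3$ letters of $u$, of the first $2M^3$ letters of $v$, and of the prolongations already built.

\emph{Step 1: the middle word.} Let $N=\lfloor M/10\rfloor$. As $z\in\LLL$, there is $x\in\VVV_{2N}$ in which $z$ ends at position $N$. By Lemma \ref{lem:mean}, $x$ has a right-safe prefix $x'$ of length at least $N$. Let $y^{(3)}$ be a right prolongation of $x'$, and let $Y$ consist of $x'$ followed by the first $k$ letters of $y^{(3)}$.

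Apply Lemma \ref{lem:mean} to the reversal of $Y$, which has length at most $2N+k$. It shows that some suffix of $Y$, starting at a position $\leq N-\sqrt N$, has a reversal of risk at most $0.99$. Let $z'$ be the suffix of $x'$ that starts at this position. It contains $z$, and $|z'|\leq M/5$.

We claim that $z'y^{(3)}$ is left-safe. The only terms of the risk not yet accounted for come from repeats that begin at the first letter of $z'$ and whose second occurrence ends beyond $Y$. By Lemma \ref{lem:prolong}\ref{new}, such an occurrence lies in $y^{(3)}$ and is shorter than $k$. Its period is therefore at least $\sqrt N$, and \eqref{eqn:tail} proves the claim. So we may take a left prolongation $y^{(2)}$ of $z'y^{(3)}$. Finally, take a right prolongation $y^{(1)}$ of $u$ and a left prolongation $y^{(4)}$ of $v$.

\emph{Step 2: the junctions.} There are two junctions, one between $y^{(1)}$ and $y^{(2)}$, and one between $y^{(3)}$ and $y^{(4)}$. They are treated alike, so consider the first. We arrange that no forbidden repeat of length less than $M$ has a span crossing it. Such a span is shorter than $(d+1)M$, so it would lie in the two halves of prolongations adjacent to the junction.

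In Case B there is nothing to do. The span of a forbidden repeat of period $p$ is longer than $12p$, so its part on one side of the junction would contain a $6$-power.

In Case A we rename the second half of $y^{(1)}$ by a permutation $\pi$. We let $\pi$ map the colors of the last, second last and third last letters of $y^{(1)}$ onto the colors of the first, second and third letters of $y^{(2)}$. With a suitable numbering, the colors around the junction then read
\[
\cdots\,2\,1\,0\,2\,1\,0\mid0\,1\,2\,0\,1\,2\,\cdots.
\]
Modulo $3$, the difference of consecutive colors is $-1$ on the left, $0$ at the junction, and $+1$ on the right. So the two-letter word at the junction occurs only there, and the two sides have no two-letter word in common. Hence no repeat of length at least $2$ within these two halves has a span crossing the junction.

To handle repeats of length $1$, we specify $\pi$ within each color. List the letters of the color in $y^{(1)}$ in the order in which they are met when reading away from the junction, with absent letters last. Do the same in $y^{(2)}$. Let $\pi$ send the $i$th letter of the first list to the $(\chi+1-i)$th letter of the second. Equal letters on opposite sides are then at distance at least
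\[
3(i-1)+1+3(\chi-i)=3\chi-2\geq n,
\]
so they do not form a forbidden repeat.

\emph{Step 3: phasing in the renaming.} This step is needed only in Case A, where we must pass from the identity on $u$ to $\pi$ on the second half of $y^{(1)}$. Write $\pi=\tau_1\cdots\tau_s$, where $s\leq3d$ and $\tau_i$ transposes $d$ with another letter $c_i$. Choose $s$ cuts of the first half of $y^{(1)}$, at distance at least $M^{3/2}$ from each other and from the ends of this half. Apply $\tau_1\cdots\tau_i$ to the letters between the $i$th cut and the next, and apply $\pi$ to the rest of $y^{(1)}$ after the last cut.

The original word omits $d$ near the $i$th cut. So up to a renaming, all that we have done there is to replace $c_i$ by $d$ to the right of the cut. Identifying $d$ with $c_i$ restores the original legal word, and it sends repeats to repeats. Hence no forbidden repeat of length less than $M$ has a span crossing this cut. We treat $y^{(3)}$ in the same way.

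\emph{Step 4: conclusion.} Let $w$ be $y^{(1)}y^{(2)}z'y^{(3)}y^{(4)}$, after these renamings. By a \emph{seam} we mean one of the two junctions or one of the cuts from Step 3.

Suppose that \ref{once} fails. Break $uwv$ at the seams and at the ends of the five pieces of $w$. Each of the two occurrences is broken at most twice, and has at most $M/5$ letters in $z'$. So they contain corresponding subwords of length $k$ that are both unbroken and both outside $z'$. One of these lies in a prolongation. The other lies in a prolongation, in the last $2M^3$ letters of $u$, or in the first $2M^3$ letters of $v$. Each possibility contradicts Lemma \ref{lem:prolong}\ref{new} and our choice of $\FFF$.

For \ref{kinds}, note that the seams divide $uwv$ into renamings of legal words. So the span of a forbidden repeat crosses a seam, and by Steps 2 and 3 the repeat has length at least $M$. If an occurrence contains $M$ letters of $w$, then the repeat is covering by \ref{once}. Otherwise, each occurrence meets $u$ or $v$. Since the seams are more than $M$ places from both ends of $w$, the repeat is bridging.
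\end{proof}

\subsection{Proof of Theorem \ref{thm:get}}\label{sec:verify}

\subsubsection{Insertion}

Let $M$ be large, and put $T=M^2$ and $\delta=\frac14\min(1,1/\gamma)$. Let $x\in\VVV_N$. Call a maximal repeat of $x$ \emph{large} if its length is at least $\delta M^3$ and at least $\delta$ times its period.

We first count large repeats. Let $b$ be a power of $2$, and consider those whose length lies in $[2b,4b)$. The second occurrence of each contains more than $b$ intervals of length $b$. Occurrences of a word of length $b$ are at least $\gamma b$ apart, so any one of them has at most $4/(\delta\gamma)$ predecessors within distance $4b/\delta$. Hence there are at most $4N/(\delta\gamma b)$ such repeats. Summing over $b>\delta M^3/4$ gives $O(N/M^3)$ large repeats, with a constant that depends only on $\gamma$.

Apply Lemma \ref{lem:mean} to $x$ and to its reversal. At least $0.02N$ cuts $x=uv$ have $u$ right-safe and $v$ left-safe. Discard those within distance $M$ of an end of an occurrence of a large repeat. If $M$ is large, at least $0.01N$ cuts remain. For each of them, take $w\in A^T$ from Proposition \ref{prop:join}, with $z$ empty. By \ref{once}, the words $w$ and $v$ do not begin with the same $M$ letters, and $u$ and $w$ do not end with the same $M$ letters. It remains to show that $uwv$ is legal. Suppose that it has a forbidden repeat of length $m$ and period $p\leq\gamma m$.

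If the repeat is bridging, then $p\geq T-M$, so $m>2M$. Remove $M$ letters from both ends of each occurrence. This gives a repeat of $x$ with length $m-2M$ and period
\[
p-T\leq\gamma m-M^2<\gamma(m-2M),
\]
which is impossible because $x$ is legal.

If the repeat is covering, then $p>M^3$ and $m>M^3/d$. The occurrence that contains $M$ letters of $w$ has at least $m/3$ letters in $u$ or in $v$. By symmetry, assume that it is $u$. Put $a=\lfloor\min(m,p)/3\rfloor\geq\delta p$. This occurrence contains the last $a$ letters of $u$ and the first $M$ letters of $w$. The corresponding part of the other occurrence is $p$ places away, so it misses $w$.

Thus the last $a$ letters of $u$ occur again in $x$, at distance $p$ or $p-T$, and there they are followed by the first $M$ letters of $w$. These are not the first $M$ letters of $v$. So $x$ has a large repeat with an occurrence that ends within distance $M$ of the cut. We discarded such cuts, and \ref{ins} follows.

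\subsubsection{Gluing}

Put $\theta=1/(20(d+2))$. Given $R$ and $z$, let $M$ be large in terms of $d$, $R$ and $|z|$, and put $T=M^2$. Let $(u,v)$ be a $(\theta,R)$-compatible pair of legal words of length at least $T$.

Let $u^*$ consist of the last $T$ letters of $u$. By Lemma \ref{lem:mean}, $u^*$ has a prefix of risk at most $0.99$ whose length lies in $[T/5,4T/5]$. Let $\bar u$ be the prefix of $u$ that ends at the same place. We claim that $\bar u$ is right-safe.

The terms of $W(\bar u)$ not yet accounted for come from repeats whose span begins before $u^*$. These satisfy $a_p+p\geq T/5$. The suffix of $u$ that starts with such a span has length at least $R$ and at most $5(a_p+p)$. Compatibility gives $a_p<5\theta(a_p+p)$, so $a_p\leq p/(4d)$ and $p\geq T/10$. Now \eqref{eqn:tail} proves the claim.

In the same way, deleting between $T/5$ and $4T/5$ letters from the start of $v$ leaves a left-safe word $\bar v$. Apply Proposition \ref{prop:join} to $\bar u$ and $\bar v$, with $t$ equal to the total number of letters deleted. The word $\bar uw\bar v$ agrees with $uv$ outside $w$. Suppose that it has a forbidden repeat of length $m$ and period $p\leq dm$.

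Of the $m$ pairs of corresponding indices, discard those with a member in $w$. For a covering repeat we discard at most $4M^2$ pairs, and $m>M^3/d$. For a bridging repeat we discard at most $2M$ pairs, and $m\geq(t-M)/d$. The remaining pairs form at most three intervals, so in either case they include a repeat of $uv$ of length at least $m/4$. Extend the original span, if necessary, until it reaches the point where $u$ and $v$ meet. Its length is then at least $R$ and at most $m+p+T\leq(d+2)m$. This contradicts compatibility. So \ref{glue} holds, and Theorem \ref{thm:get} is proved.

\section{Proof of the general result}\label{sec:general}

\subsection{Structure of the proof}

Let $\VVV$, $X$ and $\LLL$ be as in Theorem \ref{thm:general}. Extend $\ph$ to a H\"older function on $A^\ZZ$, and subtract a constant so that $P(\ph)=0$. For a word $u$, let $[u]$ be the set of points of $A^\ZZ$ that read $u$ at positions $0,\dots,|u|-1$. Define the \emph{weight}
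\[
\omega(u):=\sup_{x\in[u]}\exp\sum_{i=0}^{|u|-1}\ph(\sigma^ix).
\]
H\"older continuity provides $D\geq1$ such that for all words $u$ and $v$,
\begin{equation}\label{eqn:mult}
D^{-1}\omega(u)\omega(v)\leq\omega(uv)\leq\omega(u)\omega(v).
\end{equation}
The weight of a set of words is the sum of their weights. Put
\[
Z_N:=\omega(\VVV_N),\qquad Z^*_N:=\max_{0\leq j\leq N}Z_j.
\]

Let $\LLL_j$ be the set of words of length $j$ in $\LLL$. The variational principle gives $\frac1j\log\omega(\LLL_j)\to0$, and so $\omega(\LLL_j)\geq1$ by Fekete's lemma. By compactness, for each $j$, every length-$j$ subword of a word in $\VVV$ belongs to $\LLL$ if it is far enough from both ends. Hence $Z_N\leq C_j\,\omega(\LLL_j)^{N/j}$ for a constant $C_j$. We conclude that
\begin{equation}\label{eqn:subexp}
1\leq Z_N\leq Z^*_N=e^{o(N)}.
\end{equation}

Theorem \ref{thm:general} follows from the next three propositions, which are proved in \S\S\ref{sec:decay}--\ref{sec:unique}. Its counting bound is Proposition \ref{prop:bounded} for a constant potential.

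\begin{proposition}\label{prop:decay}
There are $C,\kappa>0$ such that $\omega(u)\leq Ce^{-\kappa|u|}$ for every $u\in\VVV$. Consequently, every equilibrium state has entropy at least $\kappa$.
\end{proposition}

\begin{proposition}\label{prop:bounded}
There is $Q$ such that $Z_N\leq Q$ for every $N$.
\end{proposition}

\begin{proposition}\label{prop:unique}
There is only one equilibrium state. It is fully supported and Bernoulli.
\end{proposition}

\subsection{Single words have small weight}\label{sec:decay}

We prove Proposition \ref{prop:decay}. Let $c$ and $T$ be as in \ref{ins}. Fix a small $\eps>0$, let $x\in\VVV_N$ with $N$ large, and put $j=\lfloor\eps N\rfloor$.

Perform $j$ insertions in succession, applying \ref{ins} each time to the word obtained so far. For each word and cut, fix one admissible $w$ in advance. Use only cuts that are more than $T$ places from the right end and from all words already inserted. If $\eps$ is small, there are at least $cN/2$ choices at every step. So there are at least $(cN/2)^j$ sequences of choices, and each produces a word in $\VVV_{N+jT}$.

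At most $j!\,T^j$ sequences produce the same word $y$. Indeed, each inserted word differs from the $T$ letters of $x$ that follow its cut. The first disagreement between $x$ and $y$ therefore leaves at most $T$ possibilities for the leftmost cut. Given that cut, we delete the inserted word from $y$ and repeat the argument. This determines the set of cuts up to $T^j$ possibilities, and the set has $j!$ orderings.

By \eqref{eqn:mult}, there is $B\geq1$, independent of $\eps$, such that an insertion divides the weight by at most $B$. Since $j!\leq(\eps N)^j$, we obtain
\[
\omega(x)\Big(\frac c{2BT\eps}\Big)^j\leq Z_{N+jT}=e^{o(N)}.
\]
Choose $\eps$ so that $c/(2BT\eps)\geq e$. The stated bound follows with $\kappa=\eps/2$. It implies that $\int\ph\,d\mu\leq-\kappa$ for every invariant $\mu$, and hence that $h_\mu\geq\kappa$ if $\mu$ is an equilibrium state.

\subsection{Uniform bounds on partition sums}

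The next lemma takes the place of specification. It rests on the fact that, by weight, most pairs are compatible.

\begin{lemma}\label{lem:most}
Given $\eta>0$ and $z\in\LLL$, there are $T\in\NN$ and $\rho>0$ with the following property. Let $N,N'\geq T$, and suppose that $\DDD\subset\VVV_N$ and $\DDD'\subset\VVV_{N'}$ satisfy
\[
\omega(\DDD)\geq\eta Z^*_N\quad\text{and}\quad\omega(\DDD')\geq\eta Z^*_{N'}.
\]
Consider the words in $\VVV_{N+N'}$ that contain $z$ within the positions $(N-T,N+T]$ and agree outside these positions with some word in $\DDD\DDD'$. Their total weight is at least $\rho\,\omega(\DDD)\omega(\DDD')$.
\end{lemma}
\begin{proof}
Let $\theta$ be as in \ref{glue}. Suppose that $(u,v)\in\VVV_N\times\VVV_{N'}$ is not $(\theta,R)$-compatible. Then $u=u''u'$ and $v=v'v''$, where $s:=|u'v'|\geq R$ and $u'v'$ has a repeat of length at least $\theta s$. At least half of its second occurrence lies in $u'$ or in $v'$. Call this part $y$, so that $y\in\VVV$ and $|y|\geq\theta s/2$.

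The rest of $u'v'$ consists of at most three words in $\VVV$. They determine $y$ once we know $|u'|$, the position and length of $y$, and the period. There are at most $(s+1)^4$ choices for these four numbers. By \eqref{eqn:mult} and Proposition \ref{prop:decay}, the sum of $\omega(u)\omega(v)$ over all incompatible pairs is therefore at most
\begin{equation}\label{eqn:incompat}
Z^*_NZ^*_{N'}\sum_{s\geq R}(s+1)^4(Z^*_s)^3\,Ce^{-\kappa\theta s/2}.
\end{equation}
The series converges by \eqref{eqn:subexp}. Choose $R$ so that its sum is at most $\eta^2/2$.

The compatible pairs in $\DDD\times\DDD'$ then account for at least half of $\omega(\DDD)\omega(\DDD')$. Apply \ref{glue} to each of them. The resulting map is at most $(\#A)^{2T}$-to-one, and by \eqref{eqn:mult} it changes weights by a bounded factor.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bounded}]
Take $T$ and $\rho$ from Lemma \ref{lem:most}, with $\eta=1$ and $z$ empty. If $Z^*_N>Z^*_T$, then $Z^*_N=Z_j=Z^*_j$ for some $j\in(T,N]$. Applying the lemma with $\DDD=\DDD'=\VVV_j$ shows that
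\begin{equation}\label{eqn:double}
Z^*_N>Z^*_T\quad\Longrightarrow\quad\rho Z^*_{2N}\geq(\rho Z^*_N)^2.
\end{equation}
If some $Z^*_N$ exceeded $Q:=\max(Z^*_T,1/\rho)$, then iterating \eqref{eqn:double} would give exponential growth along the sequence $2^iN$. This is ruled out by \eqref{eqn:subexp}.
\end{proof}

\begin{lemma}\label{lem:large}
Let $\mu$ be an equilibrium state, and let $\DDD\subset\VVV_N$. If the cylinders of the words in $\DDD$ have total measure at least $\alpha>0$, then $\omega(\DDD)\geq(2Q)^{-1/\alpha}$.
\end{lemma}
\begin{proof}
Let $H_N:=-\sum_{u\in\VVV_N}\mu[u]\log\mu[u]$, so that $H_N\geq Nh_\mu$. Write $\alpha'\geq\alpha$ for the total measure in question. Jensen's inequality, applied on $\DDD$ and on its complement, gives
\[
0=N\Big(h_\mu+\int\ph\,d\mu\Big)\leq H_N+\sum_u\mu[u]\log\omega(u)\leq\log2+\alpha'\log\omega(\DDD)+\log Q.
\qedhere
\]
\end{proof}

Applying Jensen's inequality to all of $\VVV_N$ at once shows that the middle expression above is at most $\log Q$. Since $\int\ph\,d\mu=-h_\mu$, every equilibrium state satisfies
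\begin{equation}\label{eqn:excess}
Nh_\mu\leq H_N\leq Nh_\mu+\log Q.
\end{equation}

\subsection{Uniqueness, support, and the Bernoulli property}\label{sec:unique}

We prove Proposition \ref{prop:unique} in three lemmas.

\begin{lemma}\label{lem:erg}
Every equilibrium state $\mu$ is ergodic for $\sigma^q$ for all $q\geq1$. In particular, there is only one.
\end{lemma}
\begin{proof}
Suppose that $\mu$ is not ergodic for $\sigma^q$. Then for some word $y$, the limiting frequency $f(x)$ with which $y$ occurs at positions $0,q,2q,\dots$ of $x$ is not almost everywhere constant. Choose $a<b$ and $\alpha>0$ such that the sets $\{f<a\}$ and $\{f>b\}$ both have measure at least $2\alpha$. Take $T$ and $\rho$ from Lemma \ref{lem:most}, with $\eta=(2Q)^{-1/\alpha}/Q$ and $z$ empty.

Fix $J\geq2$, and let $N$ be a large multiple of $q$. Call a word of length $N$ \emph{low} if the corresponding frequency in it is less than $a$, and \emph{high} if it is greater than $b$. By the ergodic theorem, when $N$ is large the following holds for every $1\leq j<J$. The concatenations of $j$ low words have total measure at least $\alpha$, and so do the concatenations of $J-j$ high words.

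By Lemmas \ref{lem:large} and \ref{lem:most}, gluing these two collections yields a set $\mathcal E_j\subset\VVV_{JN}$ of weight at least $\rho\,(2Q)^{-2/\alpha}$. Gluing changes the frequency in each block of length $N$ by $O(1/N)$. So for large $N$, the frequency in a word of $\mathcal E_j$ is below $(a+b)/2$ in exactly the first $j$ blocks. The sets $\mathcal E_j$ are thus disjoint, and
\[
(J-1)\rho\,(2Q)^{-2/\alpha}\leq Z_{JN}\leq Q.
\]
This is false for large $J$, which proves the first assertion. The second follows because the average of two distinct equilibrium states would be a non-ergodic one.
\end{proof}

\begin{lemma}
The equilibrium state $\mu$ is fully supported.
\end{lemma}
\begin{proof}
Suppose that $\mu[z]=0$ for some $z\in\LLL$. By Lemma \ref{lem:large}, for each $N$ the words in $\VVV_N$ that avoid $z$ have weight at least $1/(2Q)$. Take $T$ and $\rho$ from Lemma \ref{lem:most} for this $z$ and $\eta=1/(2Q^2)$. Fix $N>2(T+|z|)$.

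For $1\leq j<J$, glue the $z$-avoiding words of length $jN$ to those of length $(J-j)N$. We get a subset of $\VVV_{JN}$ of weight at least $\rho/(4Q^2)$. Its words contain $z$, and contain it only within distance $T+|z|$ of position $jN$. These subsets are disjoint for different $j$, which contradicts $Z_{JN}\leq Q$ when $J$ is large.
\end{proof}

\begin{lemma}
The equilibrium state $\mu$ is Bernoulli.
\end{lemma}
\begin{proof}
Regard the coordinates $x_i$ as a stationary process with law $\mu$, and write $I(\cdot\,;\cdot)$ for mutual information. By \eqref{eqn:excess},
\[
I(x_{\leq0};x_{>0})=\lim_{N\to\infty}(2H_N-H_{2N})\leq2\log Q.
\]
By the Rokhlin--Sinai theorem \cite{RS61}, the tail $\sigma$-algebras of the past and of the future agree modulo null sets. A finite partition that is measurable for this common tail is determined both by $x_{\leq0}$ and by $x_{>0}$. Its entropy is therefore at most $2\log Q$, so the tail has an atom. The shift permutes the atoms of any given measure, so some power of $\sigma$ fixes this atom. By Lemma \ref{lem:erg}, the atom has full measure. Thus the tail is trivial.

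For $j,t\geq1$, the chain rule gives
\[
I(x_{\leq0};x_{>t})\leq I(x_{(-j,0]};x_{>t})+\big(I(x_{\leq0};x_{>0})-I(x_{(-j,0]};x_{>0})\big).
\]
The bracketed term tends to $0$ as $j\to\infty$. For fixed $j$, the first term on the right tends to $0$ as $t\to\infty$, because the tail is trivial. Hence $I(x_{\leq0};x_{>t})\to0$.

By Pinsker's inequality, the total variation distance between the joint law of $(x_{\leq0},x_{>t})$ and the product of its marginals tends to $0$. This is the weak Bernoulli property. Friedman and Ornstein \cite{FO70} proved that it implies isomorphism with a Bernoulli shift.
\end{proof}

This proves Theorem \ref{thm:general}, and with it Theorem \ref{thm:main}.

\subsection{Proofs of Theorems \ref{thm:cons} and \ref{thm:cont}}\label{sec:cons}

\begin{proof}[Proof of Theorem \ref{thm:cons}]
Part (a) is contained in Theorem \ref{thm:general}. Part (b) holds because $X$ carries a fully supported mixing measure.

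It is known that uniqueness for sufficiently many potentials implies entropy-density \cite{Com17}. We give a short argument for (c). Fix $\nu$. For $k\in\NN$, let $\mu_k$ maximize the upper semi-continuous function
\[
\mu\mapsto h_\mu-k\sum_{|u|\leq k}(\mu[u]-\nu[u])^2
\]
over invariant measures on $X$. Entropy is affine, so differentiating along segments that start at $\mu_k$ shows that $\mu_k$ is an equilibrium state for the locally constant function
\[
-2k\sum_{|u|\leq k}(\mu_k[u]-\nu[u])\mathbf 1_{[u]}.
\]
It is therefore Bernoulli. Comparing with $\nu$ gives $h_{\mu_k}\geq h_\nu$, and also $(\mu_k[u]-\nu[u])^2\leq h/k$ whenever $|u|\leq k$. So $\mu_k\to\nu$, and upper semi-continuity gives $h_{\mu_k}\to h_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
Write $P_\beta$ and $P_{\beta^+}$ for the pressures of $\ph$ on $\Xdb$ and $\Xdbp$. Fix $\beta>\beta_d$, normalize so that $P_\beta=0$, and keep the notation of this section for $\Xdb$. We first show that $P_{\beta'}\to0$ as $\beta'\uparrow\beta$.

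Fix $0<\eps<\kappa\theta/2$. For $\beta'\in(\beta_d,\beta)$, let $\VVV'\subset\VVV$ be the set of legal words for $X^d_{\beta'}$. Give each word $u$ the weight $e^{\eps|u|}\omega(u)$, and let $\tilde Z_N$ and $\tilde Z^*_N$ be the resulting sums for $\VVV'$. The estimate \eqref{eqn:incompat} remains true if we replace $Z^*_NZ^*_{N'}$ by $\tilde Z^*_N\tilde Z^*_{N'}$ and multiply the $s$th term by $e^{\eps s}$. The new series converges and does not depend on $\beta'$. By Theorem \ref{thm:get}, the constants in \ref{glue} do not depend on $\beta'$ either. So \eqref{eqn:double} holds for $\tilde Z^*$, with $T$ and $\rho$ independent of $\beta'$.

Choose $N$ such that $e^{\eps N}>\max(Qe^{\eps T},1/\rho)$. If $\beta'$ is close enough to $\beta$, then $\VVV'_N=\VVV_N$, and so $\tilde Z_N\geq e^{\eps N}$. Iterating \eqref{eqn:double} shows that $\tilde Z^*$ grows exponentially, which means that $P_{\beta'}>-\eps$. As $P_{\beta'}\leq0$, the pressures converge.

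By upper semi-continuity of entropy, every limit point of $\mu_{\beta'}$ as $\beta'\uparrow\beta$ is now an equilibrium state on $\Xdb$. So it equals $\mu_\beta$.

As $\beta'\downarrow\beta$, every limit point $\mu$ is supported on $\bigcap_{\beta'>\beta}X^d_{\beta'}=\Xdbp$, and it satisfies
\[
h_\mu+\int\ph\,d\mu\geq\lim_{\beta'\downarrow\beta}P_{\beta'}\geq P_{\beta^+}.
\]
So $\mu=\mu_{\beta^+}$, and both inequalities are equalities. On each side, the pressures and the integrals of $\ph$ converge, and hence so do the entropies.
\end{proof}

\begin{thebibliography}{KPPK17}

\bibitem[AS03]{AS03} J.-P. Allouche and J. Shallit, \emph{Automatic sequences}, Cambridge University Press, 2003.

\bibitem[Bow75]{Bow75} R. Bowen, \emph{Some systems with unique equilibrium states}, Math. Systems Theory \textbf{8} (1974/75), 193--202.

\bibitem[Bra80]{Bra80} R. C. Bradley, \emph{On the strong mixing and weak Bernoulli conditions}, Z. Wahrsch. Verw. Gebiete \textbf{51} (1980), 49--54.

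\bibitem[BR25]{BR25} V. Bui and M. Rosenfeld, \emph{An explicit condition for boundedly supermultiplicative subshifts}, Comb. Theory \textbf{5} (2025), no.~3, Paper No.~11.

\bibitem[Car07]{Car07} A. Carpi, \emph{On Dejean's conjecture over large alphabets}, Theoret. Comput. Sci. \textbf{385} (2007), 137--151.

\bibitem[Cli25]{Cli25} V. Climenhaga, \emph{Maximizing entropy for power-free languages}, arXiv:2507.18779.

\bibitem[CC19]{CC19} V. Climenhaga and V. Cyr, \emph{Positive entropy equilibrium states}, Israel J. Math. \textbf{232} (2019), 899--920.

\bibitem[CT12]{CT12} V. Climenhaga and D. J. Thompson, \emph{Intrinsic ergodicity beyond specification: $\beta$-shifts, $S$-gap shifts, and their factors}, Israel J. Math. \textbf{192} (2012), 785--817.

\bibitem[Com17]{Com17} H. Comman, \emph{Criteria for the density of the graph of the entropy map restricted to ergodic states}, Ergodic Theory Dynam. Systems \textbf{37} (2017), 758--785.

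\bibitem[CR11]{CR11} J. Currie and N. Rampersad, \emph{A proof of Dejean's conjecture}, Math. Comp. \textbf{80} (2011), 1063--1070.

\bibitem[Dej72]{Dej72} F. Dejean, \emph{Sur un th\'eor\`eme de Thue}, J. Combin. Theory Ser. A \textbf{13} (1972), 90--99.

\bibitem[FO70]{FO70} N. A. Friedman and D. S. Ornstein, \emph{On isomorphism of weak Bernoulli transformations}, Adv. Math. \textbf{5} (1970), 365--394.

\bibitem[KPPK17]{KPPK17} R. Kolpakov, M. Podolskiy, M. Posypkin, and N. Khrapov, \emph{Searching of gapped repeats and subrepetitions in a word}, J. Discrete Algorithms \textbf{46--47} (2017), 1--15.

\bibitem[Mil12]{Mil12} J. S. Miller, \emph{Two notes on subshifts}, Proc. Amer. Math. Soc. \textbf{140} (2012), 1617--1622.

\bibitem[Pav19]{Pav19} R. Pavlov, \emph{On controlled specification and uniqueness of the equilibrium state in expansive systems}, Nonlinearity \textbf{32} (2019), 2441--2466.

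\bibitem[Pav22]{Pav22} R. Pavlov, \emph{On subshifts with slow forbidden word growth}, Ergodic Theory Dynam. Systems \textbf{42} (2022), 1487--1516.

\bibitem[PS18]{PS18} E. A. Petrova and A. M. Shur, \emph{Transition property for cube-free words}, arXiv:1812.11119.

\bibitem[Rao11]{Rao11} M. Rao, \emph{Last cases of Dejean's conjecture}, Theoret. Comput. Sci. \textbf{412} (2011), 3010--3018.

\bibitem[RS85]{RS85} A. Restivo and S. Salemi, \emph{Overlap-free words on two symbols}, Automata on infinite words, Lecture Notes in Comput. Sci., vol.~192, Springer, 1985, pp.~198--206.

\bibitem[RS61]{RS61} V. A. Rokhlin and Ya. G. Sinai, \emph{Construction and properties of invariant measurable partitions}, Dokl. Akad. Nauk SSSR \textbf{141} (1961), 1038--1041.

\bibitem[Ros20]{Ros20} M. Rosenfeld, \emph{Lower-bounds on the growth of power-free languages over large alphabets}, arXiv:2008.05192.

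\bibitem[Ruk20]{Ruk20} J. Rukavicka, \emph{Transition property for $\alpha$-power free languages with $\alpha\geq2$ and $k\geq3$ letters}, arXiv:2001.02184.

\bibitem[Ruk23]{Ruk23} J. Rukavicka, \emph{Restivo Salemi property for $\alpha$-power free languages with $\alpha\geq5$ and $k\geq3$ letters}, arXiv:2312.10061.

\bibitem[SS19]{SS19} J. Shallit and A. Shur, \emph{Subword complexity and power avoidance}, Theoret. Comput. Sci. \textbf{792} (2019), 96--116.

\bibitem[She81]{She81} R. Shelton, \emph{Aperiodic words on three symbols}, J. Reine Angew. Math. \textbf{321} (1981), 195--209.

\bibitem[Shu09]{Shu09} A. M. Shur, \emph{Two-sided bounds for the growth rates of power-free languages}, Developments in language theory, Lecture Notes in Comput. Sci., vol.~5583, Springer, 2009, pp.~466--477.

\bibitem[Shu12]{Shu12} A. M. Shur, \emph{Growth properties of power-free languages}, Comput. Sci. Rev. \textbf{6} (2012), 187--208.

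\bibitem[Wal82]{Wal82} P. Walters, \emph{An introduction to ergodic theory}, Graduate Texts in Mathematics, vol.~79, Springer, 1982.

\end{thebibliography}

\end{document}
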